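\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\def\bP{\mathbb P}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bF{\mathbb F}
\def\cO{\mathcal O}
\def\one{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Chow stability of Calabi--Yau manifolds]
{Chow stability of Calabi--Yau manifolds: unstable complete embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Calabi--Yau manifold embedded by a complete linear system
need not be Chow semistable, even when it is general in moduli. There are
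infinitely many components of Hilbert schemes whose general point is a
smooth linearly normal Calabi--Yau threefold and which contain no Chow
semistable point. The first of our examples has degree $82$ in $\bP^{24}$.
By theorems of Yau, Donaldson and Zhang, high powers of any polarization
on a Calabi--Yau manifold are Chow stable. We show that the power required
can be doubly exponential in the dimension: for instance, there is a very
ample line bundle on a Calabi--Yau fivefold whose first $240$ powers are
unstable. None of these unstable line bundles carries a balanced metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We would like to know which projective embeddings of a variety with
trivial canonical class can be used to construct its moduli space by
geometric invariant theory (GIT). Let $X$ be such a variety, smooth and
projective, and let $L$ be very ample. The first question is whether the
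Chow point of
\[
X\subset \bP\bigl(H^0(X,L)^*\bigr)
\]
is semistable.

There is good evidence that it should be. Kempf proved that an abelian
variety is semistable in every embedding by a complete linear system
\cite{Ke}. Smooth Calabi--Yau hypersurfaces in projective space are
semistable because their discriminants do not vanish. Morrison proved
Hilbert stability for primitively polarized K3 surfaces of Picard number
one and degree at least $12$ \cite{Mo}. In any dimension, a polarized
Calabi--Yau manifold has a Ricci-flat metric \cite{Ya}. Donaldson deduced
that $L^r$ has a balanced metric for $r\gg0$ \cite{D1}, so that $(X,L^r)$
is Chow stable by \cite{Zh,Luo}. Odaka gave an algebraic proof that $(X,L)$
is K-stable \cite{Od}. The familiar K\"ahler--Einstein varieties that fail
to be asymptotically Chow semistable have vector fields \cite{OSY} or
singularities \cite{Od,WX}, and a Calabi--Yau manifold has neither.

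These results leave two questions.
\begin{enumerate}
\item Does Kempf's theorem hold for Calabi--Yau manifolds? Failing that,
does it hold for the general member of each family, as in Morrison's
theorem?
\item How large must $r$ be in Donaldson's theorem? In particular, does
one exponent work for all Calabi--Yau manifolds?
\end{enumerate}

This paper answers both parts of (1) in the negative, already for
threefolds. For (2), we show that no single exponent works, and that a
bound in terms of the dimension must grow at least doubly exponentially.
We know of no earlier example of a smooth linearly normal Calabi--Yau
manifold that is Chow unstable. We do not prove an upper bound for $r$,
and our examples say nothing about surfaces.

The examples are anticanonical hypersurfaces in toric manifolds, in the
manner of Batyrev \cite{Ba}. We destabilize them by order of vanishing
along a divisor, a standard device \cite{Mu,RT}. The resulting inequality
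compares a sum over lattice points with an integral. It is analogous to
Ono's obstruction for toric varieties themselves \cite{On}, but it is
carried by the boundary of the polytope and has an additional term.
Sylvester's sequence enters as it does in the extremal Calabi--Yau
varieties of Esser, Totaro and Wang \cite{ETW} and of Singh \cite{Si}.

Section~\ref{S:results} states the results and outlines the proofs.
Section~\ref{S:GIT} gives the instability criterion and a condition under
which it applies to a whole component of the Hilbert scheme.
Sections~\ref{S:three} and~\ref{S:products} carry out the stability
analysis for threefolds and for hypersurfaces in products.
Section~\ref{S:proofs} constructs the toric bases needed in high
dimension and finishes the proofs.

We work over $\mathbb C$. A \emph{Calabi--Yau manifold} of dimension $n$
is a smooth connected projective variety with trivial canonical bundle and
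$H^i(\cO_X)=0$ for $0<i<n$. Standard facts on toric varieties are taken
from \cite{CLS}.

\section{Statement of results and strategy of proof}\label{S:results}

\subsection{Unstable components of the Hilbert scheme}

\begin{defn}
Let $L$ be very ample on $X$, and embed $X$ by the complete linear system
$|L|$. The pair $(X,L)$ is \emph{Chow unstable} if the Chow point of $X$
is not semistable for $\SL(H^0(X,L))$. It is \emph{generically Chow
unstable} if every point of every irreducible component of the Hilbert
scheme through $[X]$ has an unstable Chow point.
\end{defn}

In the second case, the GIT quotient of the corresponding family of cycles
is empty.

\begin{thm}\label{T:three}
There is a Calabi--Yau threefold $X$ with very ample line bundles $L_k$,
$k\ge1$, such that
\[
L_k^3=27k^2+45k+10,\qquad h^0(X,L_k)=\tfrac12(k+1)(9k+16),
\]
and every $(X,L_k)$ is generically Chow unstable.
\end{thm}

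For $k=1$ this is a threefold of degree $82$ in $\bP^{24}$.

\subsection{Powers of the polarization}

No fixed power of the polarization restores stability, even for general
members.

\begin{thm}\label{T:quadratic}
For each $n\ge5$ there is a Calabi--Yau $n$-fold $X$ with a very ample
line bundle $L$ such that $(X,L^r)$ is generically Chow unstable whenever
\[
1\le r<\frac{n(n-1)}{14}.
\]
\end{thm}

Individual manifolds can remain unstable for much longer. Sylvester's
sequence is defined by $s_0=2$ and $s_{j+1}=s_0\cdots s_j+1$. It begins
$2,3,7,43,1807,3263443$, and $s_j>2^{2^{j-1}}$.

\begin{thm}\label{T:sylvester}
For each $n\ge3$ there is a Calabi--Yau $n$-fold $X$ with a very ample
line bundle $L$ such that $(X,L^r)$ is Chow unstable whenever
\[
1\le r<\frac{2(s_{n-1}-1)}{3n}.
\]
\end{thm}

In both theorems $L$ may be chosen of arbitrarily large degree on a fixed
$X$. Table~\ref{Tab:range} lists the first cases of
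Theorem~\ref{T:sylvester}.

\begin{table}[h]
\caption{Unstable powers of a very ample line bundle}\label{Tab:range}
\begin{tabular}{|c||c|c|c|c|}
\hline
dimension & $3$ & $4$ & $5$ & $6$\\
\hline
unstable for all $r\le{}$ & $1$ & $6$ & $240$ & $362604$\\
\hline
\end{tabular}
\end{table}

An embedding that can be balanced with respect to the induced
Fubini--Study volume form is Chow semistable \cite{Zh,Luo}. Hence:

\begin{coro}
None of the unstable line bundles in
Theorems~\ref{T:three}--\ref{T:sylvester} admits a balanced metric.
\end{coro}

By contrast, Donaldson's $\nu$-balanced metrics, which are defined using
the holomorphic volume form, exist for every very ample line bundle
\cite{D2}.

\subsection{Outline of the GIT analysis}

Let $X$ be a smooth anticanonical hypersurface in a toric manifold $Y$.

\begin{enumerate}
\item A toric divisor filters the sections of $L$ on $X$. If the mean
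weight on $H^0(X,L)$ exceeds the limit of the normalized mean weights on
$H^0(X,L^m)$, then $X$ is unstable. Both numbers can be read off the
polytope of $L$ (Proposition~\ref{P:toric}).

\item If all small deformations of $X$ stay inside $Y$, the instability is
generic (Proposition~\ref{P:generic}).

\item For Theorem~\ref{T:three}, we take for $Y$ a
$(\bP^2\times\bP^1)$-bundle over $\bP^1$ and compute the two numbers
exactly.

\item For the other theorems, we take $Y=\bP^f\times B$ with a
polarization that is very large along $B$. In the limit, the criterion
depends only on $f$, $r$, and the barycenter of the anticanonical polytope
of $B$ (Proposition~\ref{P:product}). The further the barycenter is from
the origin, the longer the instability lasts.
\end{enumerate}

\section{GIT of anticanonical hypersurfaces}\label{S:GIT}

\subsection{Filtrations and Chow points}

The \emph{total weight} of a finite decreasing $\bZ$-filtration
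$\mathcal F$ of a vector space is
$\sum_j j\dim(\mathcal F^j/\mathcal F^{j+1})$. It is additive in short
exact sequences with the induced filtrations.

Let $L$ be very ample on $X$, and put $V=H^0(X,L)$ and $N(m)=h^0(X,L^m)$.
A filtration of $V$ induces one on $\Sym^mV$, and hence on its quotient
$H^0(X,L^m)$ for $m\gg0$. Let $w(1)$ and $w(m)$ be the total weights on
$V$ and on $H^0(X,L^m)$. We use the numerical criterion in the following
form; see \cite[\S2]{Mu} and \cite[\S3]{HH}.

\begin{prop}\label{P:HM}
If $(X,L)$ is Chow semistable, then every filtration of $V$ satisfies
\[
\frac{w(1)}{N(1)}\le\lim_{m\to\infty}\frac{w(m)}{mN(m)}.
\]
\end{prop}

To match this with the usual statement, choose a basis of $V$ adapted to
the filtration. The negatives of its weights define a one-parameter
subgroup of $\GL(V)$. The number $w(m)$ is the largest weight of a
monomial basis of $H^0(X,L^m)$. So the Hilbert--Mumford index of the
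$m$th Hilbert point is $w(m)-mN(m)w(1)/N(1)$. Its coefficient of
$m^{\dim X+1}$ is a positive multiple of the index of the Chow point. In
particular, a violation of the inequality also destabilizes the $m$th
Hilbert point for all $m\gg0$.

\subsection{The toric criterion}

Let $Y$ be a smooth projective toric variety of dimension $n+1\ge4$, and
let $X=\{F=0\}$ be a smooth member of $|-K_Y|$. We do not assume that
$-K_Y$ is nef. Adjunction and the sequence
\[
0\to K_Y\to\cO_Y\to\cO_X\to0
\]
show that $X$ is a Calabi--Yau manifold.

Let $L$ be ample, hence very ample, on $Y$, with lattice polytope
$\Delta$. For a subset $P$ of a real vector space with a lattice, write
$P_\bZ$ for its set of lattice points. Write $\Delta^\circ$ for the
interior of $\Delta$. Volumes are normalized by the lattice, and $\sigma$
is the measure on $\partial\Delta$ normalized on each facet by the lattice
of that facet.

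Fix a facet of $\Delta$ and let $\ell$ be the lattice distance from it.
Set
\begin{equation}\label{E:ab}
\mathsf a=\frac{\sum_{x\in(\partial\Delta)_\bZ}\ell(x)+\#\Delta^\circ_\bZ}
{\#(\partial\Delta)_\bZ},
\qquad
\mathsf b=\frac{\int_{\partial\Delta}\ell\,d\sigma+\vol\Delta}
{\sigma(\partial\Delta)}.
\end{equation}
Adding a constant to $\ell$ does not change $\mathsf a-\mathsf b$.

\begin{prop}\label{P:toric}
We have $h^0(X,L)=\#(\partial\Delta)_\bZ$ and
$(L|_X)^n=n!\,\sigma(\partial\Delta)$. If $\mathsf a>\mathsf b$, then
$(X,L|_X)$ is Chow unstable for every smooth $X\in|-K_Y|$.
\end{prop}

\begin{proof}
Translate $\Delta$ by a lattice vector so that $\ell$ is linear. By
Kodaira vanishing, for each $m\ge1$ there is an exact sequence
\begin{equation}\label{E:restrict}
0\to H^0(Y,K_Y\otimes L^m)\xrightarrow{\ F\ }H^0(Y,L^m)\to H^0(X,L^m)\to0.
\end{equation}
The first two terms have monomial bases indexed by $(m\Delta)^\circ_\bZ$
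and $(m\Delta)_\bZ$. Thus
\[
N(m)=\#(m\partial\Delta)_\bZ=\sigma(\partial\Delta)\,m^n+O(m^{n-1}),
\]
which gives the first assertion.

Let $D$ be the toric prime divisor of the chosen facet. Filter
$H^0(Y,L^m)$ by order of vanishing along $D$. The monomial section of
$L^m$ indexed by $x$ has order $\ell(x)$, while the monomial section of
$K_Y\otimes L^m$ indexed by $x$ has order $\ell(x)-1$. These monomial
bases are adapted to the filtrations. Since $X$ is irreducible and not
rational, it does not contain $D$, so multiplication by $F$ preserves
orders. By \eqref{E:restrict}, the quotient filtration on $H^0(X,L^m)$ has
total weight
\begin{align*}
\widetilde w(m)
&=\sum_{x\in(m\Delta)_\bZ}\ell(x)-\sum_{x\in(m\Delta)^\circ_\bZ}(\ell(x)-1)\\
&=\sum_{x\in(m\partial\Delta)_\bZ}\ell(x)+\#(m\Delta)^\circ_\bZ.
\end{align*}
Therefore $\widetilde w(1)/N(1)=\mathsf a$, and
$\widetilde w(m)/(mN(m))$ tends to $\mathsf b$.

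Now apply Proposition~\ref{P:HM} to the quotient filtration on $H^0(X,L)$.
Orders add under multiplication. Hence each step of the filtration induced
from $\Sym^mH^0(X,L)$ is contained in the corresponding step of the
quotient filtration on $H^0(X,L^m)$. This gives $w(m)\le\widetilde w(m)$,
while $w(1)=\widetilde w(1)$. Semistability would force
$\mathsf a\le\mathsf b$.
\end{proof}

\subsection{Passing to components of the Hilbert scheme}

Let $\mathcal N=\cO_X(-K_Y)$ be the normal bundle of $X$.

\begin{prop}\label{P:generic}
Suppose that $\mathsf a>\mathsf b$ and that the natural map
$H^1(Y,T_Y)\to H^1(X,\mathcal N)$ is injective. Then $(X,L|_X)$ is
generically Chow unstable.
\end{prop}

\begin{proof}
We have $T_Y(-X)\simeq\Omega_Y^n$. Since $Y$ is toric and $n\ne2$, the
group $H^2(Y,\Omega_Y^n)$ vanishes. So $H^1(Y,T_Y)\to H^1(X,T_Y|_X)$ is
surjective, and the hypothesis implies that
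$H^1(X,T_Y|_X)\to H^1(X,\mathcal N)$ is injective. By the normal bundle
sequence, $H^0(X,\mathcal N)\to H^1(X,T_X)$ is surjective. Moreover,
$H^0(X,\mathcal N)$ is the tangent space to $|-K_Y|$ at $X$, because
$H^1(\cO_Y)=0$.

The family $|-K_Y|$ thus has surjective Kodaira--Spencer map at $X$. By
the completeness theorem \cite{KS}, every small deformation of $X$ is
induced from it. Since $H^1(\cO_X)=0$, the line bundle $L|_X$ extends
uniquely to such a deformation.

Consequently, the points of the Hilbert scheme near $[X]$ in the classical
topology are smooth members of $|-K_Y|$ embedded by sections of $L$. They
are nondegenerate and $h^0(L)$ is constant, so the embeddings are
complete. By Proposition~\ref{P:toric} they are Chow unstable. These
points are Zariski dense in each irreducible component through $[X]$, and
Chow instability is a closed condition.
\end{proof}

\section{Stability analysis: threefolds}\label{S:three}

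\subsection{The hypersurfaces}

Let $Y$ be the toric $(\bP^2\times\bP^1)$-bundle $\pi:Y\to\bP^1$ with
base coordinates $(s:t)$ and fiber coordinates $(x_0:x_1:x_2)$ and
$(y:z)$, graded by the columns of
\[
\begin{array}{cc|ccc|cc}
s&t&x_0&x_1&x_2&y&z\\
\hline
1&1&1&0&0&3&0\\
0&0&1&1&1&0&0\\
0&0&0&0&0&1&1
\end{array}.
\]
It is also a $\bP^2$-bundle over the Hirzebruch surface $\bF_3$. The
anticanonical class has degree $(6,3,2)$, and its sections are
\begin{equation}\label{E:F}
F=\sum_{i+j\le3}\ \sum_{l=0}^2
g_{ijl}(s,t)\,x_0^ix_1^jx_2^{3-i-j}\,z^ly^{2-l},
\qquad \deg g_{ijl}=3l-i.
\end{equation}
In particular, the coefficient $c=g_{301}$ of $x_0^3zy$ is a constant.

\begin{lemma}\label{L:smooth}
For general $F$, the threefold $X=\{F=0\}$ is smooth and
$H^1(Y,T_Y)\to H^1(X,\mathcal N)$ is injective.
\end{lemma}

\begin{proof}
The terms with $l=2$ have no common zero where $z\ne0$. The terms with
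$l=0$ are $y^2$ times cubics in $x_1,x_2$. So the base locus is the curve
$\{z=x_1=x_2=0\}$. Along this curve
$\partial F/\partial z=c\,x_0^3y$, which is nonzero if $c\ne0$. Bertini's
theorem gives smoothness elsewhere.

The Euler sequence identifies $H^1(Y,T_Y)$ with the sum of the groups
$H^1(Y,\cO(D))$ over the seven toric prime divisors. These line bundles
have no higher direct images under $\pi$, and their direct images are as
follows:
\[
\begin{array}{c|c}
\text{coordinate}&\pi_*\cO(D)\\
\hline
s,\ t&\cO(1)\\
x_0&\cO\oplus\cO(1)^2\\
x_1,\ x_2&\cO(-1)\oplus\cO^2\\
y&\cO\oplus\cO(3)\\
z&\cO(-3)\oplus\cO
\end{array}
\]
Thus $H^1(Y,T_Y)$ consists of the classes
$\gamma\,y\,\partial/\partial z$ with $\gamma\in H^1(\bP^1,\cO(-3))$. The
image of such a class in
\[
H^1(X,\mathcal N)\simeq H^1(Y,-K_Y)=H^1(\bP^1,\pi_*\cO(-K_Y))
\]
is $\gamma\,y\,\partial F/\partial z$. The monomial $x_0^3y^2$ spans a
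summand $\cO(-3)$ of $\pi_*\cO(-K_Y)$, and the component of the image in
that summand is $c\gamma$. The map is therefore injective.
\end{proof}

\subsection{The polarizations}

For $k\ge1$, let $L_k$ have degree $(3k+2,1,k)$. We use the exponents
$i,j,l,\ell$ of $x_0,x_1,z,s$ as coordinates on its polytope. Let
\[
\Sigma=\{(i,j): i,j\ge0,\ i+j\le1\},\qquad \Theta=\Sigma\times[0,k],
\]
and define a function on $\Theta$ by $\omega(i,j,l)=2+3l-i$. The polytope
of $L_k$ is
\[
\Delta=\{(\theta,\ell):\theta\in\Theta,\ 0\le\ell\le\omega(\theta)\}.
\]
Since $\omega\ge1$ on $\Theta$, its normal fan is the fan of $Y$, so $L_k$
is ample. We test it with the facet $\ell=0$. Geometrically, we filter by
order of vanishing along the fiber $s=0$ of $\pi$.

\begin{prop}\label{P:three}
Put $d_k=27k^2+45k+10$. Then
\[
\#(\partial\Delta)_\bZ=\frac{(k+1)(9k+16)}2,\qquad
\sigma(\partial\Delta)=\frac{d_k}6,
\]
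and
\[
\mathsf a-\mathsf b=\frac{9k(k-1)(3k+5)+8}{2(9k+16)\,d_k}>0.
\]
\end{prop}

\begin{proof}
The coordinate $i$ has mean $1/3$ on each of $\Sigma_\bZ$,
$\partial\Sigma$ and $\Sigma$. Its variances there are $2/9$, $1/9$ and
$1/18$ respectively. It follows that $\omega$ has the same mean
\[
\mu=2+\frac{3k}2-\frac13=\frac{9k+10}6
\]
on $\Theta$ and on each of the following sets:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{set}&\text{mass}&\text{variance of }\omega\\
\hline
\Theta_\bZ&3(k+1)&\frac29+\frac34k(k+2)\\
\partial\Sigma\times[0,k]&3k&\frac19+\frac34k^2\\
\Sigma\times\{0,k\}&1&\frac1{18}+\frac94k^2
\end{array}
\]
The last two sets make up $\partial\Theta$, and $\vol\Theta=k/2$.

We first compute $\mathsf a$. The triangle $\Sigma$ has no interior
lattice point, so neither does $\Delta$. Over $\theta\in\Theta_\bZ$ there
are $\omega+1$ lattice points, on which $\ell$ sums to
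$\omega(\omega+1)/2$. Hence $\#(\partial\Delta)_\bZ=3(k+1)(\mu+1)$, as
claimed, and
\begin{equation}\label{E:a}
2\mathsf a=\mu+\frac{\frac29+\frac34k(k+2)}{\mu+1}
=\mu+\frac k2+\frac{3k+4}{3(9k+16)}.
\end{equation}

Next we compute $\mathsf b$. The boundary of $\Delta$ consists of the part
over $\partial\Theta$ and the two facets $\ell=0$ and $\ell=\omega$. Each
of these two facets projects unimodularly onto $\Theta$. Thus
\[
\sigma(\partial\Delta)=2\vol\Theta+\int_{\partial\Theta}\omega\,d\sigma
=k+(3k+1)\mu=\frac{d_k}6.
\]
The integral of $\ell$ over the facet $\ell=\omega$ and the volume of
$\Delta$ are both equal to $\int_\Theta\omega=k\mu/2$. Therefore
\begin{align*}
2\mathsf b\,\sigma(\partial\Delta)
&=2k\mu+\int_{\partial\Theta}\omega^2\,d\sigma\\
&=2k\mu+(3k+1)\mu^2+\frac k3+\frac94k^3+\frac1{18}+\frac94k^2\\
&=\Bigl(\mu+\frac k2\Bigr)\sigma(\partial\Delta)+\frac{21k+1}{18},
\end{align*}
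that is,
\begin{equation}\label{E:b}
2\mathsf b=\mu+\frac k2+\frac{21k+1}{3d_k}.
\end{equation}
Subtract \eqref{E:b} from \eqref{E:a} and use
\[
(3k+4)d_k-(21k+1)(9k+16)=27k(k-1)(3k+5)+24.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Take $F$ general in \eqref{E:F}. By Lemma~\ref{L:smooth} and
Proposition~\ref{P:three}, the hypotheses of Proposition~\ref{P:generic}
hold for every $L_k$. The degree and the number of sections are given by
Proposition~\ref{P:toric}.
\end{proof}

\begin{eg}
For $k=1$ we have
\[
\pi_*L_1=\cO(1)\oplus\cO(2)^2\oplus\cO(4)\oplus\cO(5)^2.
\]
The $25$ sections have total weight $1+3+3+10+15+15=47$. The inequality
that destabilizes $X\subset\bP^{24}$ is
\[
\mathsf a=\frac{47}{25}>\frac{77}{41}=\mathsf b.
\]
\end{eg}

\section{Stability analysis: hypersurfaces in products}\label{S:products}

Let $B$ be a smooth projective toric variety of dimension $b\ge2$ with
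$-K_B$ nef. Its anticanonical polytope is
\[
\Pi_0=\{x:\langle v,x\rangle\ge-1
\text{ for every primitive ray generator } v\}.
\]
Let $\beta$ be the barycenter of $\Pi_0$. Fix a ray generator $v$, and put
\[
u=\langle v,\cdot\rangle,\qquad S=1+u(\beta).
\]

Let $Y=\bP^f\times B$ with $f\ge2$. The system $|-K_Y|$ is base point
free, so its general member $X$ is a Calabi--Yau manifold of dimension
$f+b-1$. Fix an ample toric divisor $H$ on $B$, and consider the very
ample line bundles
\[
L_k=\cO_{\bP^f}(1)\boxtimes\cO_B(H-kK_B),\qquad k\ge0.
\]

\begin{prop}\label{P:product}
Fix $r\ge1$, and put
\[
p=\binom{r+f}f,\quad q=\binom{r-1}f,\quad
\theta_1=\frac{p+q}{2(p-q)},\quad \theta_2=\frac r{f(f+1)}.
\]
Form $\mathsf a$ and $\mathsf b$ for $L_k^r$ and the facet defined by $v$.
Then
\[
\lim_{k\to\infty}(\mathsf a-\mathsf b)=(\theta_1-\theta_2)S-\frac12.
\]
\end{prop}

\begin{proof}
The polytope of $L_k^r$ is $\Delta=r\Sigma_f\times\Pi$. Here $\Sigma_f$ is
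the standard simplex, $\Pi=r\Pi_H+rk\Pi_0$, and $\Pi_H$ is the polytope of
$H$. We may use $u$ in place of $\ell$ in \eqref{E:ab}. Set
\[
V=\vol\Pi,\qquad A=\sigma(\partial\Pi),\qquad
I=\int_\Pi u,\qquad J=\int_{\partial\Pi}u\,d\sigma.
\]
These are homogeneous polynomials, of degrees $b$, $b-1$, $b+1$ and $b$,
in the coefficients of the toric divisor $r(H-kK_B)$. The quantity
$(J-AI/V)/V$ is therefore invariant under dilation, and it converges to
its value on $\Pi_0$. Every facet of $\Pi_0$ has lattice distance one from
the origin. Decomposing $\Pi_0$ into the pyramids over its facets gives
$A=bV$ and $J=(b+1)I$ for that polytope. Hence
\begin{equation}\label{E:futaki}
\lim_{k\to\infty}\frac{J-AI/V}V=u(\beta).
\end{equation}

The normal fan of $\Pi$ is the fixed smooth fan of $B$. The first two
terms of the Euler--Maclaurin formula for such polytopes \cite{PK}, or of
equivariant Riemann--Roch on $B$, give
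\begin{align*}
\#\Pi_\bZ&=V+\tfrac12A+O(k^{b-2}),&
\sum_{\Pi_\bZ}u&=I+\tfrac12J+O(k^{b-1}),\\
\#\Pi^\circ_\bZ&=V-\tfrac12A+O(k^{b-2}),&
\sum_{\Pi^\circ_\bZ}u&=I-\tfrac12J+O(k^{b-1}).
\end{align*}
The simplex $r\Sigma_f$ has $p$ lattice points, of which $q$ are interior.
We count the boundary points of $\Delta$ by removing the interior ones,
and divide numerator and denominator by $p-q$. Since
$q/(p-q)=\theta_1-\frac12$, we obtain
\[
\mathsf a=\frac{I+\theta_1J+(\theta_1-\frac12)V+O(k^{b-1})}
{V+\theta_1A+O(k^{b-2})}.
\]
On the other hand,
\[
\frac{\vol(r\Sigma_f)}{\sigma(r\partial\Sigma_f)}
=\frac{r^f/f!}{(f+1)r^{f-1}/(f-1)!}=\theta_2,
\]
and so
\[
\mathsf b=\frac{I+\theta_2J+\theta_2V}{V+\theta_2A}.
\]
Expanding both quotients and using \eqref{E:futaki}, we find
\[
\mathsf a=\frac IV+\theta_1S-\frac12+o(1),\qquad
\mathsf b=\frac IV+\theta_2S+o(1).\qedhere
\]
\end{proof}

\begin{coro}\label{C:product}
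We have $\mathsf a>\mathsf b$ for $L_k^r$ and all $k\gg0$ in each of the
following cases:
\begin{enumerate}
\item $r<f(f+1)(S-1)/(2S)$;
\item $f=2$ and $r<2S/3$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), use $\theta_1\ge\frac12$. For (2), we have $p-q=3r$ and
$p+q=r^2+2$, so $\theta_1-\theta_2=1/(3r)$.
\end{proof}

\begin{rem}
When $f=2$, the projection $X\to B$ is a fibration in plane cubics, and
the limit in Proposition~\ref{P:product} is $S/(3r)-1/2$. The constant
term prevails for large $r$, as Donaldson's theorem suggests. To make the
first term prevail, the barycenter $\beta$ must be far from the origin.
This cannot happen over $\bP^1$, which is why the construction begins in
dimension three.
\end{rem}

\section{Proofs of instability in higher dimensions}\label{S:proofs}

\subsection{A rigid base}

\begin{proof}[Proof of Theorem~\ref{T:quadratic}]
Take $B=\bF_1$ and $f=n-1$, and let $v$ be the ray of the $(-1)$-curve.
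The slice of $\Pi_0$ at distance $\tau\in[0,2]$ from the corresponding
edge has length $1+\tau$. Thus
\[
S=\frac{\int_0^2\tau(1+\tau)\,d\tau}{\int_0^2(1+\tau)\,d\tau}=\frac76.
\]
Corollary~\ref{C:product}(1) applies when $r<n(n-1)/14$. Choose $k$ large
enough for all of these finitely many $r$, and put $L=L_k|_X$. Since
$H^1(Y,T_Y)=0$ for $Y=\bP^{n-1}\times\bF_1$,
Proposition~\ref{P:generic} gives the result.
\end{proof}

\subsection{Bases from Sylvester's sequence}

For $b\ge1$, put $e_b=s_b-1=s_0\cdots s_{b-1}$, and consider the simplex
\[
T_b=\Bigl\{(y_0,\dots,y_{b-1})\in\bR_{\ge0}^b:\sum_j\frac{y_j}{s_j}\le1\Bigr\}.
\]
Its slanted facet is the zero set of the integral affine function
\[
h(y)=e_b\Bigl(1-\sum_j\frac{y_j}{s_j}\Bigr).
\]
Induction gives $\sum_{j<b}1/s_j=1-1/e_b$. So $h(\one)=1$, where
$\one=(1,\dots,1)$, and every facet of $T_b$ has lattice distance one from
$\one$.

A triangulation is \emph{regular} if its simplices are the domains of
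linearity of a convex function. Unimodular triangulations of Sylvester
simplices are used in \cite{Si} to construct smooth Calabi--Yau varieties,
and we claim no novelty for the next lemma. Its proof is the chimney
construction of \cite[\S2]{HPPS}.

\begin{lemma}\label{L:triangulate}
The simplex $T_b$ has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
This is clear for $T_1=[0,2]$. Assume it for $T_b$. We have
\[
T_{b+1}=\{(y,z):y\in T_b,\ 0\le z\le(1+1/e_b)\,h(y)\}.
\]
Let $T'\subset T_{b+1}$ be the lattice polytope defined by $z\le h(y)$.

The preimages of the simplices of $T_b$ form a regular lattice subdivision
of $T'$. Refine it to a regular triangulation in which every lattice point
is a vertex, by pulling the lattice points in turn. A maximal simplex of
the refinement has $b+2$ vertices, lying over the $b+1$ vertices of a
unimodular simplex of $T_b$. So it has exactly one vertical edge. That
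edge has length one, and the simplex is unimodular.

The rest of $T_{b+1}$ is the pyramid over the facet $z=h(y)$ of $T'$, with
apex $(0,e_b+1)$. The function $z-h(y)$ equals one at the apex. Coning the
triangulation of this facet from the apex therefore adds only unimodular
simplices. Assigning a sufficiently large height to the apex shows that
the resulting triangulation is regular.
\end{proof}

\begin{prop}\label{P:base}
For each $b\ge2$ there is a smooth projective toric variety $B$ of
dimension $b$, with $-K_B$ nef, that has a ray with
\[
S=\frac{s_b-1}{b+1}.
\]
\end{prop}

\begin{proof}
Restrict the triangulation of Lemma~\ref{L:triangulate} to
$\partial T_b$, translate by $-\one$, and take the cones over its
simplices. This is a complete fan. It is smooth, because the simplices are
unimodular and lie at lattice distance one from the origin. Let $B$ be the
associated toric variety.

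The piecewise linear function that equals one on all ray generators is the
gauge function of the convex body $T_b-\one$. So $-K_B$ is nef, and
$\Pi_0$ is the polar simplex of $T_b-\one$. The heights of the regular
triangulation define a piecewise linear function on the fan that is
strictly convex inside the cone over each facet. Adding a large multiple
of the gauge function makes it strictly convex everywhere, so $B$ is
projective.

Take $v=-\one$, which comes from the vertex $0$ of $T_b$. The function
$1+u$ vanishes at $b$ of the $b+1$ vertices of $\Pi_0$. The remaining
vertex is the linear form $y\mapsto h(\one+y)-1$, and there $1+u$ takes
the value $h(0)=e_b$. Since $\beta$ is the average of the vertices,
$S=e_b/(b+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sylvester}]
Take $B$ as in Proposition~\ref{P:base} with $b=n-1$, and let $X$ be a
smooth anticanonical hypersurface in $\bP^2\times B$. By
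Corollary~\ref{C:product}(2), we can choose $k$ so that
$\mathsf a>\mathsf b$ for $L_k^r$ simultaneously for all
\[
1\le r<\frac{2S}3=\frac{2(s_{n-1}-1)}{3n}.
\]
Put $L=L_k|_X$ and apply Proposition~\ref{P:toric}.
\end{proof}

\end{document}
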